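\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}{\sc Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Of}{\Omega^f}
\newcommand{\Os}{\Omega^s}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[An elastic body with Navier slip in a viscous fluid]
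{On the well-posedness of the Navier slip coupling between an elastic body and a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elastic body in a viscous incompressible fluid is known to have a unique
smooth motion, for a short time, if the fluid adheres to it. If the fluid slips
according to Navier's law, the existence theory for a deformable
three-dimensional body has been limited to weak solutions and to viscoelastic
materials.

We prove local existence, uniqueness and continuous dependence of smooth
solutions for a quasilinear hyperelastic body with no damping. If the friction
coefficient is positive and the body is initially unstressed, the data may be of
any size. If the body is prestressed, we require the initial slip to be small,
and if there is no friction, we require it to be subsonic. The proof estimates
both phases together, in a hyperbolic scaling, in coordinates which follow the
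fluid along the interface. A trace estimate for the tangential displacement
controls the non-conservative part of the friction.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to construct the motion of an elastic body immersed in an
incompressible Navier-Stokes fluid, and to prove that it is unique, when the
fluid is allowed to slide along the moving surface of the body.

For a fluid which adheres to the body, this was done by Coutand and Shkoller, in
\cite{CS1} for the linear Kirchhoff law and in \cite{CS2} for quasilinear
elastodynamics. The regularity required in the linear case was lowered in
\cite{KT,RV,BGT}, and global solutions near a flat interface were obtained in
\cite{Co} for a solid governed by the wave equation. Adherence has a well-known
defect: it can prevent a smooth rigid body from ever reaching a wall \cite{Hi}.
Navier's slip condition removes this obstruction \cite{GHW}, which is a main
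reason for its use in fluid-structure interaction.

With slip, weak solutions \cite{GH} and strong solutions \cite{Wa} are known for
rigid bodies. For thin structures, weak solutions were constructed in
\cite{MC,MR}, and strong solutions for a damped plate in \cite{DT}; see also
\cite{BDN} for a compressible fluid and \cite{TW} for finite-time contact. The
closest result to ours is due to \v Ce\v s\'ik, Kampschulte and Schwarzacher
\cite{CKS}. They treat a bulk solid under large deformations, with Navier or
perfect slip, and obtain weak solutions up to the time of contact. Their solid
is {\it viscoelastic}. To our knowledge, neither existence nor uniqueness has
been established for a purely elastic bulk solid with slip at the moving
interface, even with a linear constitutive law.

The difficulty lies in the boundary terms. Under adherence, the trace of the
elastic displacement is the time integral of the trace of the fluid velocity,
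and the viscosity controls it. Under slip, this is true of the normal component
only, and two new terms of the highest order appear in the linearized problem.
First, the normal displacement is transported along the interface by the slip
velocity. In the natural energy estimate, this pairs the normal stress with a
tangential derivative of the displacement, and one derivative is lost. Second,
friction acts on the {\it deformed} area, so that its variation contains the
surface divergence of the displacement. The work of this force is neither a time
derivative nor bounded by the energy. Non-conservative boundary terms of this
order can make elastodynamics ill-posed, as happens for Coulomb friction
\cite{Re}.

We now state the equations. The container $\Omega\subset\R^3$ is bounded,
connected and smooth. At time $t=0$ the solid occupies a nonempty open set $\Os$
with smooth boundary $\Gamma$ and $\overline{\Os}\subset\Omega$, and the fluid
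occupies $\Of=\Omega\setminus\overline{\Os}$. Neither set has to be connected.
The unit normal $N$ to $\Gamma$ points into the fluid. The solid has a smooth
density $\rho(x)>0$ and a stored energy $W(x,F)$, smooth for
$x\in\overline{\Os}$ and $F$ near the identity matrix $I$. We set
$P=\partial_FW$. We do not assume that $P(x,I)=0$, so taking the initial
configuration as the reference one is no restriction.

The unknowns are an embedding $\eta(t):\overline{\Os}\to\Omega$, and the
velocity $u$ and pressure $p$ in
$\Of(t)=\Omega\setminus\eta(t,\overline{\Os})$. Let $v=\eta_t\circ\eta^{-1}$.
The unit normal $n$ to $\Gamma(t)=\eta(t,\Gamma)$ and the area factor $j$ are
given by $\operatorname{Cof}(\nabla\eta)N=j\,n\circ\eta$. With
$\bT=\nu(\nabla u+\nabla u^T)-pI$, the system is
\begin{subequations}\label{sys}
\begin{alignat}{2}
u_t+u\cdot\nabla u&=\dv\bT+f_f,\quad \dv u=0&\quad&\text{in }\Of(t),\\
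\rho\,\eta_{tt}&=\dv P(x,\nabla\eta)+\rho f_s(t,\eta)&&\text{in }\Os,\\
(u-v)\cdot n&=0&&\text{on }\Gamma(t),\\
\bT n-(\bT n\cdot n)n&=\beta(u-v)&&\text{on }\Gamma(t),\label{navier}\\
P(x,\nabla\eta)N&=j\,(\bT n)\circ\eta&&\text{on }\Gamma,\label{traction}\\
u&=0&&\text{on }\partial\Omega,\\
(\eta,\eta_t,u)&=(\operatorname{Id},v_0,u_0)&&\text{at }t=0.
\end{alignat}
\end{subequations}
Here $\nu>0$ is the viscosity, $\beta\ge0$ is the friction coefficient, and the
forces $f_f,f_s$ are given smooth functions on $\R\times\R^3$.

The proof is built on the central idea of \cite{CS1}. The two phases are solved
as a single variational problem in the Lagrangian variables of the fluid. A time
derivative counts as {\it one} space derivative in both phases, and spatial
regularity is recovered from traces on the interface and elliptic theory.

Under slip the two phases have different Lagrangian variables. Section
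\ref{s:form} writes \eqref{sys} in those of the solid, and Section \ref{s:main}
states the theorem. In Section \ref{s:lin} we linearize, and pass to coordinates
which follow the {\it fluid} along the interface. After a Piola transform, a
device also used in \cite{LR}, the two constraints have constant coefficients
and the first loss of derivative disappears. The solid now moves through the
coordinates, which is harmless if it does so at subsonic speed. The second
difficulty is resolved by the trace estimate of Section \ref{s:prelim}. It is a
version, for mixed boundary conditions and variable coefficients, of estimates
of Lasiecka and Triggiani \cite{LT} and Horn \cite{Ho}. Section \ref{s:est}
proves tame estimates, with exponential weights as in \cite{Kr}, and Section
\ref{s:ex} solves the linear problem. Section \ref{s:proof} concludes by the
Nash-Moser theorem, applied as in \cite{Ha2}, and Section \ref{s:uniq} proves
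uniqueness.

\section{Formulation of the problem on fixed domains}\label{s:form}

Let $E$ be a Seeley extension operator \cite{Se} from $\overline{\Os}$ to
$\overline\Omega$, whose values are supported in a fixed compact subset of
$\Omega$. Let $E'$ be a Seeley extension operator from $\overline{\Of}$ to
$\overline\Omega$. Both are bounded on every $C^k$ and every $H^k$. Set
$$\psi=\operatorname{Id}+E(\eta-\operatorname{Id}),\qquad A=(\nabla\psi)^{-1},\qquad
J=\det\nabla\psi,\qquad a=JA.$$
If $\eta(t)$ is $C^1$-close to the identity, $\psi(t)$ is a diffeomorphism of
$\overline\Omega$ which maps $\Of$ onto $\Of(t)$. We regard $n$ as a function on
$\Gamma$, so that $a^TN=jn$.

In the fluid we use $\pi=p\circ\psi$ and the relative velocity $b$, defined by
$$w:=u\circ\psi=\psi_t+\nabla\psi\,b.$$
The two kinematic conditions then become {\it linear}:
\begin{equation}\label{bcons}
b\cdot N=0\ \text{ on }\Gamma,\qquad b=0\ \text{ on }\partial\Omega .
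\end{equation}
We also introduce the normal force $\lambda$ on $\Gamma$ as an unknown, and put
$\cU=(\eta,b,\pi,\lambda)$. For a matrix $G$ let $G^A=GA+(GA)^T$, and now write
$\bT=\nu(\nabla w)^A-\pi I$. System \eqref{sys} is equivalent to \eqref{bcons},
the initial conditions, and $\Phi(\cU)=0$, where
\begin{subequations}\label{Phi}
\begin{alignat}{2}
\Phi_1&=J\bigl(w_t+b\cdot\nabla w-f_f(t,\psi)\bigr)-\dv(\bT a^T)&\quad&\text{in }\Of,\\
\Phi_2&=\dv(aw)=J_t+\dv(Jb)&&\text{in }\Of,\\
\Phi_3&=\rho\bigl(\eta_{tt}-f_s(t,\eta)\bigr)-\dv P(x,\nabla\eta)&&\text{in }\Os,\\
\Phi_4&=\bT a^TN-\lambda n-\beta j(w-\psi_t)&&\text{on }\Gamma,\\
\Phi_5&=P(x,\nabla\eta)N-\lambda n-\beta j(w-\psi_t)&&\text{on }\Gamma.
\end{alignat}
\end{subequations}

A smooth function is {\it flat} if it vanishes to infinite order at $t=0$.

\begin{definition}
Smooth data $(u_0,v_0)$ are compatible if there is a smooth $\cU^0$ which
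satisfies \eqref{bcons}, takes these initial values, and makes $\Phi(\cU^0)$
flat.
\end{definition}

This condition is necessary for a smooth solution to exist. By Borel's lemma it
is a condition on Taylor coefficients at $t=0$, which are determined as follows.

\begin{lemma}\label{jets}
The Taylor coefficients of $\cU^0$ at $t=0$ are determined by the data, and
depend continuously on them in $C^\infty$.
\end{lemma}

\begin{proof}
The equation $\Phi_3=0$ determines the coefficients of $\eta$, hence those of
$\psi$ and of $\lambda=PN\cdot n$. Let $w_k,\pi_k$ be the $k$-th time
derivatives at $t=0$, and suppose that $w_0,\dots,w_k$ and
$\pi_0,\dots,\pi_{k-1}$ are known. Then $\Phi_1$ gives $w_{k+1}+\nabla\pi_k$,
$\Phi_2$ gives $\dv w_{k+1}$, and $\Phi_4\cdot n$ gives $\pi_k$ on $\Gamma$.
Since $w_{k+1}=0$ on $\partial\Omega$, the function $\pi_k$ solves a Poisson
equation with Dirichlet data on $\Gamma$ and Neumann data on $\partial\Omega$.
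Every component of $\Of$ borders on $\Gamma$, so this determines $\pi_k$, and
then $w_{k+1}$.
\end{proof}

\section{Notation and conventions}\label{s:not}

We extend $N$ to a smooth field supported near $\Gamma$. On $\Gamma$, $\Pi$ is
the tangential projection and $\nabla_\Gamma$ the tangential gradient. We set
$H^1_{\tan}=\{\zeta\in H^1(\Os;\R^3):\zeta\cdot N=0\text{ on }\Gamma\}$. The
symbol $O(g_1,g_2,\dots)$ denotes a linear combination of the components of
$g_1,g_2,\dots$ with smooth coefficients. The $C^k$ norm in $(t,x)$ is
$|\cdot|_k$.

For $\gamma\ge1$ and functions which vanish for $t\le0$, we set
$$\|g\|_k^2=\sum_{i\le k}\int_\R e^{-2\gamma t}\|\nabla_{t,x}^ig\|_{L^2}^2\,dt,\qquad
\|g\|_{\Gamma,\ell}^2=\int_\R e^{-2\gamma t}\|g\|_{H^\ell(\Gamma)}^2\,dt .$$
In each of these norms,
\begin{equation}\label{poinc}
\gamma\|g\|\le\|g_t\| .
\end{equation}

If $\tau$ is a vector field tangent to $\Gamma$, and
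$\omega^{kl}=N^k\tau^l-N^l\tau^k$, the divergence theorem and the antisymmetry
of $\omega$ give
\begin{equation}\label{null}
\int_\Gamma(\tau\cdot\nabla g_1)\,g_2=\int_{\Os}\omega^{kl}\,\partial_lg_1\,\partial_kg_2
+\int_{\Os}(\partial_k\omega^{kl})\,\partial_lg_1\,g_2 .
\end{equation}
We shall also use $\int_\Gamma g_1g_2=\int_{\Os}\dv(Ng_1g_2)$. Both identities
hold in $\Of$ with the opposite sign.

Given $T_0>0$, let ${\mathcal X}$ be the space of smooth $\cU$ on $[0,T_0]$ which
satisfy \eqref{bcons}, and ${\mathcal X}_0$ its subspace of flat elements. Let
${\mathcal Y}_0$ be the space of flat smooth right-hand sides for \eqref{Phi}.
Graded by $|\cdot|_k$, these are tame Fr\'echet spaces in the sense of
\cite{Ha}. Indeed, Seeley extensions, and extensions from the boundary which are
constant along normals, exhibit them as tame direct summands of spaces of smooth
functions on tori. The map $\Phi$ is smooth tame, since it is composed of $E$,
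traces and differential operators.

We use the Nash-Moser theorem in the following form \cite[Theorems II.3.1.1 and
III.1.1.1]{Ha}. {\it Let ${\mathcal N}$ be a smooth tame map from an open subset
of a tame space into a tame space. Suppose that $D{\mathcal N}(x)$ is bijective
for every $x$, and that $(x,k)\mapsto D{\mathcal N}(x)^{-1}k$ is continuous and
tame. Then ${\mathcal N}$ is locally invertible, with smooth tame inverse.}

\section{The main theorem}\label{s:main}

Let ${\mathsf C}(x)=\partial_F^2W(x,I)$, and let $\sigma_0=(u_0-v_0)|_\Gamma$ be
the initial slip.

\begin{definition}
A smooth vector field $\sigma$ on $\overline{\Os}$ is subsonic if there are
$\kappa_0,C>0$ such that
\begin{equation}\label{subsonic}
\int_{\Os}{\mathsf C}\nabla\zeta:\nabla\zeta-\rho\,|\sigma\cdot\nabla\zeta|^2
\ge\kappa_0\|\nabla\zeta\|_{L^2}^2-C\|\zeta\|_{L^2}^2
\qquad\text{for all }\zeta\in H^1_{\tan}.
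\end{equation}
The material is coercive if $\sigma=0$ is subsonic.
\end{definition}

\begin{theorem}\label{main}
Let the material be coercive. There is $\delta_*>0$, depending only on $\Os$,
$\rho$ and ${\mathsf C}$, with the following property. Let $\nu>0$, and let
$(u_0,v_0)$ be smooth compatible data such that either
\begin{itemize}
\item[(i)] $\beta=0$, and $\sigma_0$ has a subsonic extension to $\overline{\Os}$; or
\item[(ii)] $\beta>0$, and $(1+\beta)\max_\Gamma|\sigma_0|\le\delta_*$.
\end{itemize}
Then there is $T>0$ such that \eqref{sys} has a smooth solution on $[0,T]$. Any
smooth solution on an interval $[0,T']\subset[0,T]$ with the same data coincides
with it. If a sequence of compatible data converges to $(u_0,v_0)$ in
$C^\infty$, then the corresponding solutions eventually exist on $[0,T]$, and
converge in $C^\infty$ in the variables $\cU$.
\end{theorem}

\begin{corollary}\label{cor}
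Let the body be homogeneous, isotropic and initially unstressed, with Lam\'e
constants $\lambda_e,\mu_e>0$; for instance, let it obey the linear Kirchhoff
law or the Saint Venant-Kirchhoff law. If $\beta>0$, the conclusions of Theorem
\ref{main} hold for all smooth compatible data. If $\beta=0$, they hold whenever
$\max_\Gamma|\sigma_0|$ is less than the shear wave speed $\sqrt{\mu_e/\rho}$.
\end{corollary}

\begin{proof}
For $\zeta\in H^1_{\tan}$, two integrations by parts give
$$\int_{\Os}{\mathsf C}\nabla\zeta:\nabla\zeta=\int_{\Os}\mu_e|\nabla\zeta|^2
+(\lambda_e+\mu_e)(\dv\zeta)^2-\mu_e\int_\Gamma(\zeta\cdot\nabla N)\cdot\zeta .$$
The last term is of lower order. Hence every field with $\rho|\sigma|^2<\mu_e$
on $\overline{\Os}$ is subsonic, which settles the case $\beta=0$. If $\beta>0$,
then $P(x,I)=0$, \eqref{navier} and \eqref{traction} force $\sigma_0=0$, so (ii)
holds.
\end{proof}

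\begin{remark}
In (ii), $\beta|\sigma_0|$ is the initial shear traction. No smallness is asked
of $u_0$, of $v_0$, of the forces, or of any derivative of the slip. The slip
does not in general remain zero for $t>0$ when $\sigma_0=0$.
\end{remark}

\begin{remark}
An unstressed body and a fluid at rest are compatible with any flat forces.
Every state reached by a smooth solution is again compatible, once the body is
relabelled. For $\beta=0$ and a frame-indifferent material, an unstressed ball
which spins under the centripetal force, in a fluid at rest, provides compatible
data with slip of any size. Arbitrary flat forces may be added in this example.
\end{remark}

\section{The basic linear problem}\label{s:lin}

We fix data as in Theorem \ref{main}, and an associated $\cU^0$, extended
smoothly to negative times. Sections \ref{s:lin}--\ref{s:ex} prove the following
result.

\begin{proposition}\label{inverse}
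There are $T_0>0$, an integer $d$, and a neighborhood ${\mathcal O}$ of $\cU^0$
in ${\mathcal X}$, such that $D\Phi(\cU):{\mathcal X}_0\to{\mathcal Y}_0$ is
bijective for all $\cU\in{\mathcal O}$. If $D\Phi(\cU)V=F$, then
\begin{equation}\label{tame}
|V|_k\le C_k\bigl(|F|_{k+d}+|\cU|_{k+d}|F|_d\bigr)\qquad\text{for all }k\ge0 .
\end{equation}
Moreover, if $t_1\le T_0$ and $V$ is a flat smooth solution of $D\Phi(\cU)V=0$
on $[0,t_1]$ which satisfies \eqref{bcons}, then $V=0$ on $[0,t_1]$.
\end{proposition}

Note that $\cU$ is not assumed to solve the equations. We extend it to
$[-2T_0,2T_0]$ by applying a Seeley extension in time to $\cU-\cU^0$.

\subsection{Coordinates which follow the fluid}

The value of $b^0(0)$ on $\Gamma$ is $\sigma_0$. Choose a smooth field $\sigma$
on $\overline\Omega$ which equals $b^0(0)$ in $\Of$ and is subsonic in $\Os$.
This is possible because \eqref{subsonic} is stable under uniformly small
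changes of $\sigma$, and a given extension of $\sigma_0$ can be glued to
$E'b^0(0)$ in a thin collar. In case (ii) we take
$(1+\beta)|\sigma|\le2\delta_*$ in $\Os$. For small $\delta_*$, this field is
subsonic, with half the constant $\kappa_0$ of the zero field.

Let $\theta(t)$ be the flow of $\sigma+E'(b-b^0(0))$, with
$\theta(0)=\operatorname{Id}$. This field is smooth on $\overline\Omega$ and
equals $b$ in $\Of$. By \eqref{bcons}, $\theta(t)$ preserves $\Of$, $\Os$ and
$\Gamma$. We compose all unknowns and equations with $\theta$, and multiply the
equations and $\lambda$ by the volume or area factor of $\theta$. {\it The map
$\theta$ is kept fixed when $\cU$ is varied.} Set
$$\Psi=\psi\circ\theta,\qquad c=-(\nabla\theta)^{-1}\theta_t,\qquad X=\partial_t+c\cdot\nabla,
\qquad b'=(\nabla\theta)^{-1}(b\circ\theta-\theta_t).$$
Then $X$ is the former time derivative, and $c$ is tangent to $\Gamma$. From now
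on $A,J,a,j,n$ refer to $\Psi$, and $w,\pi,\lambda$ are the transformed
unknowns.

The expressions $\Phi_1,\Phi_2$ keep their form, with $(\Psi,b')$ in place of
$(\psi,b)$, and $w=\Psi_t+\nabla\Psi\,b'$. In $\Phi_3$ and $\Phi_5$, the objects
$\eta,\partial_t,\rho,W$ are replaced by $\Psi$, $X$,
$$\rho'=(\rho\circ\theta)\det\nabla\theta,\qquad
W'(t,x,F)=W\bigl(\theta,F(\nabla\theta)^{-1}\bigr)\det\nabla\theta .$$
The slip $w-\psi_t$ becomes $w-X\Psi$. At the state $\cU$ itself we have
\begin{equation}\label{base}
b'=0\ \text{ in }\Of,\qquad w-X\Psi=-\nabla\Psi\,c\ \text{ on }\Gamma .
\end{equation}

\subsection{Linearization}

A dot denotes a variation. We take as unknowns
$$z=a\dot\Psi\ \text{ in }\Os,\qquad y=(a\dot\Psi)_t+J\dot b'\ \text{ in }\Of,\qquad q=\dot\pi,$$
and write $U=(y,q,z)$. In $\Of$, the field $a\dot\Psi$ is the extension
$$z^\flat=a\,\bigl(E[(a^{-1}z)\circ\theta^{-1}]\bigr)\circ\theta$$
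of $z$. Since $\dot J=\dv(a\dot\Psi)$ and $b'=0$,
\begin{equation}\label{good}
\dot\Phi_2=\dv y,\qquad \dot w=a^{-1}y+(a^{-1})_t\,z^\flat .
\end{equation}
The conditions \eqref{bcons} on $\dot b$ become
\begin{equation}\label{cons}
y\cdot N=z_t\cdot N\ \text{ on }\Gamma,\qquad y=0\ \text{ on }\partial\Omega .
\end{equation}
Thus the normal displacement $z\cdot N$ is the trace of
$${\mathbf h}=\int_0^tE'(y\cdot N)\,dt' .$$

A {\it test pair} is a pair $(\varphi,\zeta)\in H^1(\Of)\times H^1(\Os)$ of
vector fields with $\varphi\cdot N=\zeta\cdot N$ on $\Gamma$ and $\varphi=0$ on
$\partial\Omega$. We integrate by parts in
\begin{equation}\label{pair}
\int_{\Of}\dot\Phi_1\cdot a^{-1}\varphi+\int_{\Os}\dot\Phi_3\cdot a^{-1}\zeta
-\int_\Gamma\dot\Phi_4\cdot a^{-1}\varphi+\int_\Gamma\dot\Phi_5\cdot a^{-1}\zeta .
\end{equation}
By the Piola identity, the pressure contributes $-\int q\dv\varphi$. The term
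$c^kc^l\partial_k\partial_l\dot\Psi$ in $X^2\dot\Psi$ produces no boundary
integral, as $c\cdot N=0$. The tractions cancel, and the remaining integral on
$\Gamma$ is
\begin{equation}\label{bdry}
\int_\Gamma\bigl[\dot\lambda n+\lambda\dot n+\beta j(\dot w-X\dot\Psi)
-\beta\,(\partial j)\,\nabla\Psi\,c\bigr]\cdot a^{-1}(\varphi-\zeta),
\end{equation}
where $\partial j$ is the variation of $j$, and we used \eqref{base}.

The term $\dot\lambda n$ drops out, because $a^{-T}n=N/j$. For a tangent vector
$\tau$ we have
$\dot n\cdot\partial_\tau\Psi=-\partial_\tau(n\cdot\dot\Psi)+\partial_\tau n\cdot\dot\Psi$,
and $n\cdot\dot\Psi=z\cdot N/j$. Hence $\dot n=O(\nabla_\Gamma{\mathbf h},z)$:
{\it only the normal displacement is differentiated in $\dot n$}. By
\eqref{good},
$$\dot w-X\dot\Psi=a^{-1}(y-z_t-c\cdot\nabla z)+O(z).$$
Finally, $\partial j$ is $j$ times the surface divergence of $\dot\Psi$ on the
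deformed interface. Therefore \eqref{bdry} equals
\begin{equation}\label{bdry2}
\int_\Gamma\bigl[\beta K(y-z_t)+\beta\Lambda\nabla_\Gamma z
+O(\nabla_\Gamma{\mathbf h},z)\bigr]\cdot(\varphi-\zeta),
\end{equation}
where $K=j\,a^{-T}a^{-1}$ and $|\Lambda|\le C_0|c|$. The constant $C_0$ is
absolute when $\nabla\Psi$ is near $I$. If $\beta=0$, we set $\Lambda=0$.

Define $M_f=Ja^{-T}a^{-1}$, $M_s=\rho'a^{-T}a^{-1}$, and
\begin{align*}
\bA G:G'&=\tfrac{\nu}{2}J\,(a^{-1}G)^A:(a^{-1}G')^A,\\
\bB G:G'&=\partial_F^2W'(\nabla\Psi)[a^{-1}G,a^{-1}G']-M_s(Gc)\cdot(G'c).
\end{align*}
The principal part of \eqref{pair} is
\begin{align*}
{\mathfrak a}(U;\varphi,\zeta)={}&\int_{\Of}M_fy_t\cdot\varphi+\bA\nabla y:\nabla\varphi-q\dv\varphi\\
&+\int_{\Os}M_s(z_{tt}+2c\cdot\nabla z_t)\cdot\zeta+\bB\nabla z:\nabla\zeta
+\beta\int_\Gamma K(y-z_t)\cdot(\varphi-\zeta).
\end{align*}
A {\it source} is a collection $\cF=(F_1,H_1,F_2,H_2,g)$, with $g=0$ if
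$\beta=0$. It acts by
$$\langle\cF;\varphi,\zeta\rangle=\int_{\Of}F_1\cdot\varphi+H_1:\nabla\varphi
+\int_{\Os}F_2\cdot\zeta+H_2:\nabla\zeta+\beta\int_\Gamma g\cdot(\varphi-\zeta).$$
We convert the term $O(\nabla_\Gamma{\mathbf h},z)$ in \eqref{bdry2} into volume
integrals by \eqref{null} and the identity after it. On the fluid side we use
$z^\flat\cdot N$ in place of ${\mathbf h}$. Then \eqref{pair} equals
$${\mathfrak a}(U;\varphi,\zeta)+\beta\int_\Gamma\Lambda\nabla_\Gamma z\cdot(\varphi-\zeta)
-\langle\cR(U);\varphi,\zeta\rangle,$$
where the source $\cR(U)$ has $g=0$ and
\begin{equation}\label{R}
\begin{aligned}
F_1&=O(y,\nabla y,z^\flat,z^\flat_t,\nabla z^\flat),&\qquad H_1&=O(y,z^\flat,\nabla z^\flat),\\
F_2&=O(z,z_t,\nabla z,\nabla{\mathbf h}),& H_2&=O(z,\nabla{\mathbf h}).
\end{aligned}
\end{equation}

\subsection{The linear system}

For $\alpha\in[0,1]$, we study the problem of finding $U$, vanishing for
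$t\le0$, which satisfies \eqref{cons}, $\dv y=0$, and
\begin{equation}\label{L}
{\mathfrak a}(U;\varphi,\zeta)+\alpha\beta\int_\Gamma\Lambda\nabla_\Gamma z\cdot(\varphi-\zeta)
=\langle\cF+\alpha\cR(U);\varphi,\zeta\rangle
\end{equation}
for all $t$ and all test pairs. The case of interest is $\alpha=1$.

At $\cU=\cU^0$ and $t=0$ we have $M_f=K=I$, $M_s=\rho I$ and $c=-\sigma$. There,
$\bA$ is the form in Korn's inequality and $\bB$ is the form in
\eqref{subsonic}. Call these the {\it reference coefficients}. If $T_0$ and then
${\mathcal O}$ are chosen small, the principal coefficients stay uniformly close
to them for $|t|\le2T_0$. Using a cutoff in $t$ equal to $1$ on $[0,T_0]$, we
interpolate linearly to the reference coefficients, and cut off $\Lambda$ and
the coefficients in \eqref{R}. We obtain smooth coefficients for all $t\in\R$,
with the following properties.
\begin{itemize}
\item[(H1)] $M_f,M_s,K,\bA,\bB$ are symmetric, $M_f\ge\frac12$,
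$\frac12\le K\le2$, $M_s$ is uniformly positive, and $c\cdot N=0$ on $\Gamma$.
\item[(H2)] For some $\kappa_f,\kappa>0$, all $\varphi\in H^1(\Of)$ and all $\zeta\in H^1_{\tan}$,
\begin{align*}
\int_{\Of}\bA\nabla\varphi:\nabla\varphi&\ge\kappa_f\|\nabla\varphi\|_{L^2}^2-C\|\varphi\|_{L^2}^2,\\
\int_{\Os}\bB\nabla\zeta:\nabla\zeta&\ge\kappa\|\nabla\zeta\|_{L^2}^2-C\|\zeta\|_{L^2}^2 .
\end{align*}
\item[(H3)] $(1+\beta)\sup|\Lambda|\le\delta$.
\item[(H4)] For $|t|\ge2T_0$, $\Lambda$ and the coefficients in \eqref{R}
vanish, and the others equal the reference coefficients.
\end{itemize}
The {\it starred} constants $C_*,c_*$ depend only on $\Os$, $\kappa$, and upper
bounds for $|M_s^{\pm1}|$, $|\bB|$ and $|c|$. The number $\delta$ will be fixed
in terms of starred constants. In case (ii) these depend only on $\Os$, $\rho$
and ${\mathsf C}$, and $(1+\beta)|\Lambda|\le3C_0\delta_*$. Thus (H3) holds for a
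suitable $\delta_*$, and this is how $\delta_*$ is chosen. In case (i), (H3) is
trivial.

Let $\bc$ denote the collection of all the coefficients, together with
$a^{\pm1}$ and $\theta^{\pm1}$ on $[-2T_0,2T_0]$. The usual estimates for flows
and compositions give $|\bc|_k\le C_k(1+|\cU|_{k+d_0})$ for a fixed $d_0$. By the
chain rule, for $t\le2T_0$,
\begin{equation}\label{flat}
\|z^\flat\|_k\le C\sum_{l\le k}\bigl(1+|\bc|_{k-l+1}\bigr)\|z\|_l .
\end{equation}
We fix an integer $r\ge4$, large enough for the commutator bound in Lemma
\ref{trace}, and shrink ${\mathcal O}$ so that $|\bc|_r$ is bounded on it.
Unstarred constants may depend on this bound, on $\nu$, $\beta$, the domains, the
reference coefficients and the order of differentiation. They never depend on
$\gamma$ or $\alpha$.

For $m\ge1$, the norms of the solution and of the source are
\begin{align*}
\cS&=\|y\|_m+\|\nabla^2y\|_{m-1}+\|q\|_{m-1}+\|\nabla q\|_{m-1}+\|z\|_{m+1},\\
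\cD&=\|\nabla\partial_t^my\|_0+\sqrt\beta\,\|\partial_t^m(y-z_t)\|_{\Gamma,0},\\
\tn{U}_m&=\cS+\cD+\sqrt\beta\,\|\nabla_\Gamma\partial_t^mz\|_{\Gamma,0},\\
[\cF]_m&=\|F_1\|_m+\|H_1\|_m+\|F_2\|_m+\|\partial_tH_2\|_m
+\|\partial_t^mg\|_{\Gamma,0}+\sum_{i<m}\|\partial_t^ig\|_{\Gamma,m-i-\frac12}.
\end{align*}
Let ${\mathfrak F}$ be the space of smooth sources supported in a bounded subset
of $\{t\ge0\}$.

\begin{theorem}\label{linear}
Assume {\rm(H1)--(H4)} with $\delta$ small, and let $\alpha=1$. For every
$\cF\in{\mathfrak F}$, problem \eqref{L} has a smooth solution. For each
$m\ge1$ there are unstarred constants $\gamma_m$ and $C$ such that, for
$\gamma\ge\gamma_m$,
\begin{equation}\label{est}
\tn{U}_m\le C\sum_{l=1}^m\bigl(1+|\bc|_{m-l+r}\bigr)[\cF]_l .
\end{equation}
A smooth solution on $(-\infty,t_1]$ with zero source is zero.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{inverse}, given Theorem \ref{linear}]
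We first remove the datum $G=\dv y$. Extend $G$ by $E'$, and subtract a multiple
of a bump function supported in $\Os$ to make its mean over $\Omega$ zero. Solve
the Stokes problem in $\Omega$ with this divergence and zero boundary values,
and call the velocity $Y$. The pair $(Y,\int_0^tY)$ satisfies \eqref{cons}, and
we subtract it from $(y,z)$.

The remaining data, inserted in \eqref{pair}, define a flat source on $[0,T_0]$,
once the boundary integrals are written as volume integrals. We extend it to an
element of ${\mathfrak F}$ by a Seeley extension in time, and apply Theorem
\ref{linear}. This yields $\dot\eta,\dot b,\dot\pi$ which solve the interior
equations. Since \eqref{pair} has the prescribed value for all test pairs, the
defects in the two boundary equations are one and the same multiple of $n$. This
multiple defines $\dot\lambda$.

Each of these operations is tame. Hence \eqref{est} with $\gamma=\gamma_m$, the
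Sobolev embedding and interpolation give \eqref{tame}. The last assertion of
Theorem \ref{linear} gives the last assertion of the proposition, and with it
injectivity.
\end{proof}

\section{Preliminary results}\label{s:prelim}

\subsection{Elliptic estimates}

Subtracting a lifting of $\zeta\cdot N$, we deduce from (H2) that for all
$\zeta\in H^1(\Os)$,
\begin{equation}\label{garding}
\int_{\Os}\bB\nabla\zeta:\nabla\zeta\ge\frac\kappa2\|\nabla\zeta\|_{L^2}^2
-C\bigl(\|\zeta\|_{L^2}^2+\|\zeta\cdot N\|_{H^{1/2}(\Gamma)}^2\bigr).
\end{equation}

\begin{lemma}\label{elliptic}
Fix $t$ and $k\ge1$, and let $\delta$ be small, independently of $k$.

{\rm(a)} If $z\in H^1(\Os)$ is a weak solution of $-\dv(\bB\nabla z)=G_0$, with
$z\cdot N=h$ and $\Pi[(\bB\nabla z)N-\alpha\beta\Lambda\nabla_\Gamma z]=G_1$ on
$\Gamma$, then
$$\|z\|_{H^{k+1}}\le C\Bigl(\|G_0\|_{H^{k-1}}+\|G_1\|_{H^{k-\frac12}}+\|h\|_{H^{k+\frac12}}
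+\sum_{l\le k}(1+|\bc|_{k-l+2})\|z\|_{H^l}\Bigr).$$

{\rm(b)} If $(y,q)\in H^1(\Of)\times L^2(\Of)$ is a weak solution of
$-\dv(\bA\nabla y)+\nabla q=G_0$ and $\dv y=0$, with $y=0$ on $\partial\Omega$
and $(\bA\nabla y-qI)N=G_1$ on $\Gamma$, then
$$\|y\|_{H^{k+1}}+\|q\|_{H^k}\le C\Bigl(\|G_0\|_{H^{k-1}}+\|G_1\|_{H^{k-\frac12}}
+\sum_{l\le k}(1+|\bc|_{k-l+2})\|y\|_{H^l}\Bigr).$$
\end{lemma}

\begin{proof}
By \eqref{null}, the term with $\Lambda$ changes $\bB$ by a tensor of size at
most $C_*\beta\sup|\Lambda|\le C_*\delta$, and adds a term of lower order. For
small $\delta$, the resulting form satisfies G\aa rding's inequality on
$H^1_{\tan}$. So (a) and (b) are coercive variational problems, and the
classical difference quotient method applies; see \cite{Ni}, and \cite{GM} for
(b). In a boundary chart, with components taken in a frame containing $N$, one
applies G\aa rding's inequality to tangential derivatives of order $k$. The
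normal derivatives are then read from the differentiated equations. In (b), the
pressure is controlled because the divergence maps
$\{\varphi\in H^1(\Of):\varphi|_{\partial\Omega}=0\}$ onto $L^2(\Of)$.
Derivatives of the coefficients enter only through Leibniz' rule, which produces
the last sums.
\end{proof}

\subsection{A trace estimate for the tangential displacement}

In this subsection the norms carry no weight. We set $Q=\R\times\Os$ and
$\Sigma=\R\times\Gamma$, and write $L^2H^\ell$ for $L^2(\R;H^\ell)$.

\begin{lemma}\label{trace}
Suppose that $Z\in H^2(Q)$ satisfies, for almost every $t$ and all
$\zeta\in H^1_{\tan}$,
$$\int_{\Os}M_s(Z_{tt}+2c\cdot\nabla Z_t)\cdot\zeta+\bB\nabla Z:\nabla\zeta
=\int_{\Os}G_0\cdot\zeta+\int_\Gamma G_1\cdot\zeta .$$
Then, with ${\mathsf n}=\|Z\|_{H^1(Q)}+\|Z\cdot N\|_{L^2H^{3/2}(\Gamma)}$,
$$\|\nabla_\Gamma Z\|_{L^2(\Sigma)}^2\le C_*\Bigl(\|\Pi Z_t\|_{L^2(\Sigma)}^2
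+\|G_1\|_{L^2(\Sigma)}^2+\|G_0\|_{L^2(Q)}\|Z\|_{L^2H^1}\Bigr)+C{\mathsf n}^2 .$$
\end{lemma}

\begin{proof}
{\bf Step 1. Localization.}
Take a boundary chart $x=(x',x_3)$, $x_3\ge0$, and an orthonormal frame whose
third vector equals $N$ on $\Gamma$. Let $\chi_1(x)$ be a cutoff supported in the
chart, and let $V$ be the vector of components of $\chi_1Z$. Then $V$ satisfies
an identity of the same form in the half-space, for test functions whose third
component vanishes at $x_3=0$. We keep the names of the transformed
coefficients. The new sources are supported in $\operatorname{supp}\chi_1$. Up to
factors which depend only on the chart, they are $\chi_1G_0+O(Z,Z_t,\nabla Z)$
and $\chi_1G_1+O(Z)$.

Let $V^\sharp$ be a lifting of $(0,0,V_3|_{x_3=0})$, supported in the chart, by a
fixed operator which is bounded from $H^{1/2}$ to $H^1$ and from $H^{3/2}$ to
$H^2$. Put $V^\circ=V-V^\sharp$. Then
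$$\|V^\circ\|_{L^2H^1}\le C_*\|Z\|_{L^2H^1},\qquad\|V^\sharp\|_{L^2H^2}\le C{\mathsf n}.$$
Let $\chi_2(x)$ be a cutoff in the chart, equal to $1$ near the supports of
$\chi_1$ and $V^\sharp$. We may multiply the coefficients by $\chi_2^2$ without
changing the identity. After this, test functions need not be supported in the
chart.

\step{Step 2. Low time frequencies.}
Let $(\tau,\xi)$ be dual to $(t,x')$. Let $\vartheta$ be a smooth even function
with $0\le\vartheta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For
$\varepsilon\in(0,1)$, let $\cJ$ be the Fourier multiplier with symbol
$$\langle\xi\rangle^{1/2}\,\vartheta\bigl(\tau/(\varepsilon\langle\xi\rangle)\bigr).$$
This is a symbol of order $\frac12$ in $(\tau,\xi)$. Hence the commutator of
$\cJ$ with a smooth function is bounded on $L^2$, by a fixed number $r$ of
derivatives of that function. Moreover,
\begin{equation}\label{slow}
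\|\partial_t\cJ g\|_{L^2}\le2\varepsilon\|\cJ g\|_{L^2H^1}.
\end{equation}
Set $\Theta=\|\cJ V^\circ\|_{L^2H^1}$, so that
$\|\cJ V\|_{L^2H^1}\le\Theta+C{\mathsf n}$.

We test with $\cJ^2V^\circ$, whose third component vanishes at $x_3=0$. We
integrate once by parts in $t$, and move one factor $\cJ$ onto $V$. All the
commutators and lower-order terms are bounded by
$C{\mathsf n}(\Theta+{\mathsf n})$. Up to such errors, the left-hand side is
\begin{multline*}
\iint\chi_2^2\,\bB\nabla\cJ V^\circ:\nabla\cJ V^\circ
-\iint\chi_2^2\,M_s(\partial_t\cJ V+2c\cdot\nabla\cJ V)\cdot\partial_t\cJ V^\circ .
\end{multline*}
We apply (H2) to $\chi_2\cJ V^\circ$, and note that
$(1-\chi_2)\nabla\cJ V^\circ=[\cJ,\chi_2]\nabla V^\circ$. This shows that the
first integral is at least $c_*\Theta^2-C{\mathsf n}(\Theta+{\mathsf n})$. By
\eqref{slow}, the second is at most
$C_*\varepsilon\Theta^2+C{\mathsf n}\Theta$ in absolute value.

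For the right-hand side, we use $\|\cJ^2V^\circ\|_{L^2}\le\|V^\circ\|_{L^2H^1}$.
The trace theorem also gives $\|\cJ^2V^\circ|_{x_3=0}\|_{L^2}\le C_*\Theta$. We
now fix $\varepsilon$ small in terms of starred constants, and obtain
\begin{equation}\label{Theta}
\Theta^2\le C_*\bigl(\|G_1\|_{L^2(\Sigma)}^2+\|G_0\|_{L^2(Q)}\|Z\|_{L^2H^1}\bigr)+C{\mathsf n}^2 .
\end{equation}

\step{Step 3. The trace.}
Let $\widehat g$ be the Fourier transform of $V^\circ|_{x_3=0}$, which represents
$\chi_1\Pi Z$. The trace theorem gives
$\|\langle\xi\rangle\vartheta\,\widehat g\|_{L^2}\le C_*\Theta$. On the support
of $1-\vartheta$ we have $\langle\xi\rangle\le|\tau|/\varepsilon$, so that
$\|\langle\xi\rangle(1-\vartheta)\widehat g\|_{L^2}\le C_*\|\Pi Z_t\|_{L^2(\Sigma)}$.
We add these bounds, use \eqref{Theta}, and sum over a partition of unity. The
normal part of $Z$ contributes at most $C{\mathsf n}^2$.
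\end{proof}

\section{Estimates for \eqref{L}}\label{s:est}

\begin{proposition}\label{apriori}
Let $\delta$ be small and $m\ge1$. There are unstarred constants $\gamma_m$ and
$C$ such that \eqref{est} holds for all $\gamma\ge\gamma_m$, all
$\alpha\in[0,1]$, and every smooth solution of \eqref{L} with
$\|y\|_{m+3}+\|q\|_{m+3}+\|z\|_{m+3}<\infty$.
\end{proposition}

\begin{proof}
Set $Y=\partial_t^my$, $Z=\partial_t^mz$, and
\begin{gather*}
e^2=\|Y\|_0^2+\|Z_t\|_0^2+\|\nabla Z\|_0^2,\\
\varrho=[\cF]_m+\sum_{1\le l<m}\bigl(1+|\bc|_{m-l+r}\bigr)\tn{U}_l .
\end{gather*}
Note that $e\le C\cS$ and $\|\nabla y\|_m\le C(\cS+\cD)$. We shall prove that
$\tn{U}_m\le C\varrho$.

Leibniz' rule, \eqref{flat} and Lemma \ref{elliptic} will produce products of a
factor $|\bc|_i$, with $i\le m+2$, and a norm of $U$. If $i\le r$, the first
factor is a constant. If $i>r$, the second is bounded by $\tn{U}_l$ with
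$l=\max(1,m-i+2)$, so the product is at most $C\varrho$. We use this without
further comment.

\step{Step 1. The lower-order terms.}
From now on, $(F_1,H_1,F_2,H_2,g)$ denotes the full source $\cF+\alpha\cR(U)$. By
\eqref{R}, \eqref{flat} and ${\mathbf h}_t=E'(y\cdot N)$,
\begin{equation}\label{src}
\begin{aligned}
\|F_1\|_m+\|F_2\|_m+\|\partial_tH_2\|_m&\le C(\cS+\cD+\varrho),\\
\|H_1\|_m&\le C(\|y\|_m+\|z\|_{m+1}+\varrho).
\end{aligned}
\end{equation}
Let ${\mathsf l}=e+\gamma^{-1}(\cS+\cD)+\varrho$. By \eqref{poinc} and
\eqref{src},
\begin{equation}\label{low}
\|y\|_m+\|z\|_m+\|F_1\|_{m-1}+\|F_2\|_{m-1}+\|H_2\|_m\le C{\mathsf l}.
\end{equation}

\step{Step 2. Recovery of the space derivatives.}
The strong form of \eqref{L} is
\begin{subequations}
\begin{alignat}{2}
M_fy_t-\dv(\bA\nabla y)+\nabla q&=F_1-\dv H_1&\quad&\text{in }\Of,\label{s1}\\
(\bA\nabla y-qI-H_1)N&=(\bB\nabla z-H_2)N&&\text{on }\Gamma,\label{s2}\\
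M_s(z_{tt}+2c\cdot\nabla z_t)-\dv(\bB\nabla z)&=F_2-\dv H_2&&\text{in }\Os,\label{s3}\\
\Pi[(\bB\nabla z)N-\alpha\beta\Lambda\nabla_\Gamma z]&=\Pi[H_2N+\beta K(y-z_t)-\beta g]&&\text{on }\Gamma.\label{s4}
\end{alignat}
\end{subequations}
Let ${\mathsf z}_i$ be the weighted $L^2$ norm in time of
$\|\partial_t^iz\|_{H^{m+1-i}}$, so that
${\mathsf z}_m+{\mathsf z}_{m+1}\le Ce$. For $i\le m-1$ and $k=m-i$, we apply
Lemma \ref{elliptic}(a) to $\partial_t^iz$, using \eqref{s3} and \eqref{s4}. By
\eqref{cons} and \eqref{poinc}, the Dirichlet datum satisfies
$$\|\partial_t^iz\cdot N\|_{\Gamma,k+\frac12}\le\gamma^{-1}\|\partial_t^iy\cdot N\|_{\Gamma,k+\frac12}
\le C\gamma^{-1}\cS .$$
The commutators with $\partial_t^i$ involve only $\|z\|_m$ and $\|y\|_m$. Hence
\eqref{low} gives
${\mathsf z}_i\le C({\mathsf z}_{i+1}+{\mathsf z}_{i+2}+{\mathsf l})$, and by
descending induction $\|z\|_{m+1}\le C{\mathsf l}$.

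Next we apply Lemma \ref{elliptic}(b) to $\partial_t^i(y,q)$ for $i\le m-1$,
using \eqref{s1} and \eqref{s2}. All the data are bounded by
$C(\|z\|_{m+1}+{\mathsf l})$, by \eqref{src} and \eqref{low}. Thus
$\cS\le C{\mathsf l}$, and for large $\gamma$,
\begin{equation}\label{S}
\cS\le C\bigl(e+\gamma^{-1}\cD+\varrho\bigr).
\end{equation}

\step{Step 3. The energy estimate.}
The constraints and the pressure term have coefficients independent of $t$. So
$(Y,\partial_t^mq,Z)$ solves \eqref{L}, without $\cR$, for the source
\begin{gather*}
F_1^m=\partial_t^mF_1-[\partial_t^m,M_f]y_t,\qquad H_1^m=\partial_t^mH_1-[\partial_t^m,\bA]\nabla y,\\
F_2^m=\partial_t^mF_2-[\partial_t^m,M_s]z_{tt}-2[\partial_t^m,M_s\,c\cdot\nabla]z_t,\qquad
H_2^m=\partial_t^mH_2-[\partial_t^m,\bB]\nabla z,\\
g^m=\partial_t^mg-[\partial_t^m,K](y-z_t)-\alpha[\partial_t^m,\Lambda]\nabla_\Gamma z .
\end{gather*}
(We take $g^m=0$ if $\beta=0$.) By \eqref{src} and the trace theorem, and because
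$m\ge1$,
\begin{equation}\label{srcm}
\begin{aligned}
\|F_1^m\|_0+\|F_2^m\|_0+\|\partial_tH_2^m\|_0+\|\nabla H_2^m\|_0&\le C(\cS+\cD+\varrho),\\
\|H_1^m\|_0+\|g^m\|_{\Gamma,0}&\le C(\cS+\varrho).
\end{aligned}
\end{equation}
We measure errors by
$$\cE=(\cS+\varrho)(\cS+\cD+\varrho)+\gamma^{-1}\cD^2 .$$

By \eqref{cons}, $e^{-2\gamma t}(Y,Z_t)$ is a test pair. We insert it and
integrate in time. The pressure drops out, since $\dv Y=0$. The term with
$c\cdot\nabla Z_t$ is bounded by $Ce^2$ after an integration by parts, since
$M_s$ is symmetric and $c\cdot N=0$. The terms in which $\partial_t$ falls on
$M_f$, $M_s$ or $\bB$ are also bounded by $Ce^2$. An integration by parts in
time and \eqref{poinc} give
$$\Bigl|\iint e^{-2\gamma t}H_2^m:\nabla Z_t\Bigr|\le3\|\partial_tH_2^m\|_0\|\nabla Z\|_0\le C\cE .$$
The other source terms are at most $C\cE$ by \eqref{srcm}.

The main terms are
\begin{multline*}
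\gamma\iint e^{-2\gamma t}M_fY\cdot Y
+\gamma\iint e^{-2\gamma t}\bigl(M_sZ_t\cdot Z_t+\bB\nabla Z:\nabla Z\bigr)\\
+\iint e^{-2\gamma t}\bA\nabla Y:\nabla Y
+\beta\iint_\Sigma e^{-2\gamma t}K(Y-Z_t)\cdot(Y-Z_t).
\end{multline*}
We bound them below by (H1), (H2) and \eqref{garding}. The negative part of
\eqref{garding} is an error, because \eqref{poinc} and \eqref{cons} give
$$\gamma\bigl(\|Z\|_0^2+\|Z\cdot N\|_{\Gamma,\frac12}^2\bigr)
\le\gamma^{-1}\bigl(\|Z_t\|_0^2+\|Y\cdot N\|_{\Gamma,\frac12}^2\bigr)\le C\cE .$$
Writing ${\mathsf s}=\|Y-Z_t\|_{\Gamma,0}$ and
${\mathsf t}=\|\nabla_\Gamma Z\|_{\Gamma,0}$, we have shown that
\begin{equation}\label{energy}
c_*\gamma e^2+\kappa_f\|\nabla Y\|_0^2+\frac\beta2{\mathsf s}^2
\le\beta\sup|\Lambda|\;{\mathsf s}\,{\mathsf t}+C\cE .
\end{equation}

\step{Step 4. The friction term.}
Let $\beta>0$. We apply Lemma \ref{trace} to $\widetilde Z=e^{-\gamma t}Z$, for
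which
\begin{align*}
G_0&=e^{-\gamma t}(F_2^m-\dv H_2^m)-M_s\bigl(2\gamma\widetilde Z_t+\gamma^2\widetilde Z
+2\gamma\,c\cdot\nabla\widetilde Z\bigr),\\
G_1&=e^{-\gamma t}\bigl(H_2^mN+\beta K(Y-Z_t)+\alpha\beta\Lambda\nabla_\Gamma Z-\beta g^m\bigr).
\end{align*}
By \eqref{poinc} and \eqref{srcm},
$\|G_0\|_{L^2(Q)}\|\widetilde Z\|_{L^2H^1}\le C_*\gamma e^2+C\cE$. The inequality
$\|G\|_{L^2(\Gamma)}^2\le C\|G\|_{L^2}\|G\|_{H^1}$ and \eqref{poinc} give
$\|H_2^m\|_{\Gamma,0}^2+\|Y\|_{\Gamma,0}^2\le C\cE$. Hence, by (H3),
\begin{gather*}
\|G_1\|_{L^2(\Sigma)}^2\le C_*(\beta^2{\mathsf s}^2+\delta^2{\mathsf t}^2)+C\cE,\\
\|\Pi\widetilde Z_t\|_{L^2(\Sigma)}^2\le\|\Pi Z_t\|_{\Gamma,0}^2\le2{\mathsf s}^2+C\cE .
\end{gather*}

It remains to bound the normal trace in $H^{3/2}$, which the energy of $Z$ does
not control. Here the hyperbolic scaling is essential. Since the time derivative
follows the fluid,
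$$\|Z\cdot N\|_{\Gamma,\frac32}=\|\partial_t^{m-1}y\cdot N\|_{\Gamma,\frac32}\le C\cS .$$
So ${\mathsf n}^2\le C\cE$. For small $\delta$, Lemma \ref{trace} therefore
yields
\begin{equation}\label{t}
{\mathsf t}^2\le C_*\bigl((1+\beta)^2{\mathsf s}^2+\gamma e^2\bigr)+C\cE .
\end{equation}
Using (H3) once more,
$$\beta\sup|\Lambda|\,{\mathsf s}\,{\mathsf t}\le\frac\beta8{\mathsf s}^2
+\frac{2\beta\delta^2}{(1+\beta)^2}{\mathsf t}^2
\le\Bigl(\frac18+C_*\delta^2\Bigr)\beta{\mathsf s}^2+C_*\delta^2\gamma e^2+C\cE .$$
We now fix $\delta$ so that the first two terms are absorbed in \eqref{energy}.
This choice involves only starred constants. In particular it does not depend on
$m$, $\nu$ or $\beta$.

\step{Step 5. Conclusion.}
For every $\beta\ge0$ we now have $\gamma e^2+\cD^2\le C\cE$. By \eqref{S},
$$\cE\le C(e+\varrho)(e+\cD+\varrho)+C\gamma^{-1}\cD^2 .$$
For large $\gamma$, Young's inequality gives $\gamma e^2+\cD^2\le C\varrho^2$.
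With \eqref{S} and \eqref{t}, this proves $\tn{U}_m\le C\varrho$. Estimate
\eqref{est} follows by induction on $m$, using the interpolation inequality
$$(1+|\bc|_{i+r})(1+|\bc|_{i'+r})\le C(1+|\bc|_{i+i'+r}).\qedhere$$
\end{proof}

\section{Existence for \eqref{L}}\label{s:ex}

\subsection{The case $\alpha=0$}

\begin{lemma}\label{zero}
For $\alpha=0$ and $\cF\in{\mathfrak F}$, problem \eqref{L} has a smooth solution
$U={\mathcal G}\cF$. Its derivatives of order at most $k$ are bounded by a
multiple of $e^{\gamma_k't}$, where $\gamma'_k$ depends only on $k$ and on the
reference problem.
\end{lemma}

\begin{proof}
{\bf Step 1. Galerkin approximation.}
Let ${\mathcal V}$ be the space of test pairs with $\dv\varphi=0$. It does not
depend on $t$. We seek $(y,z_t)$ in a finite-dimensional subspace of
${\mathcal V}$, and impose \eqref{L} for test pairs in that subspace. This is a
linear system of ordinary differential equations with smooth coefficients. By
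\eqref{garding}, for large $C_1$ the quantity
$${\mathfrak e}(y,z)=\int_{\Of}M_fy\cdot y+\int_{\Os}\bigl(M_sz_t\cdot z_t+\bB\nabla z:\nabla z\bigr)
+C_1\bigl(\|z\|_{L^2}^2+\|z\cdot N\|_{H^{1/2}}^2\bigr)$$
is equivalent to $\|y\|_{L^2}^2+\|z_t\|_{L^2}^2+\|z\|_{H^1}^2$. By \eqref{cons},
the time derivative of $\|z\cdot N\|_{H^{1/2}}^2$ is at most
$C\|z\|_{H^1}\|y\|_{H^1}$.

We differentiate the system $i$ times and test with
$(\partial_t^iy,\partial_t^{i+1}z)$. We then argue as in Step 3 of Section
\ref{s:est}, on a bounded time interval. The commutators involve only time
derivatives which are controlled by
${\mathfrak e}(\partial_t^ly,\partial_t^lz)$ for $l\le i$, and by
$\|\partial_t^ly\|_{H^1}$ for $l<i$. So no elliptic estimate is needed.
Gronwall's inequality and induction on $i$ bound
${\mathfrak e}(\partial_t^iy,\partial_t^iz)$ and
$\int_0^t\|\partial_t^iy\|_{H^1}^2$, uniformly in the subspace. In the limit we
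obtain $y,z\in C^\infty(\R;H^1)$, solving \eqref{L} for test pairs in
${\mathcal V}$. The surjectivity of the divergence provides
$q\in C^\infty(\R;L^2)$, and then \eqref{L} holds for all test pairs.

\step{Step 2. Spatial regularity.}
Suppose that $y,z\in C^\infty(\R;H^k)$ for some $k\ge1$. Move $y_t$, $z_{tt}$,
$\nabla z_t$ and the friction to the right-hand side, and add a large multiple
of $y$ and of $z$ to both sides. The right-hand sides are then smooth in $t$,
with values in $H^{k-1}$ in the interior and in $H^{k-1/2}$ on $\Gamma$. Regard
them as given.

The equation tested against $H^1_{\tan}$ determines $z(t)$ from
$h(t)=z(t)\cdot N$. The fluid equation, with the traction of this $z(t)$, then
determines $y(t)$. By the Lax-Milgram theorem and Lemma \ref{elliptic}, the
resulting affine map $h\mapsto(y,q,z)$ is smooth in $t$, and bounded from
$H^{l+1/2}(\Gamma)$ to $H^{l+1}\times H^l\times H^{l+1}$, both for $l=0$ and for
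$l=k$.

So $h_t=y\cdot N$ is a linear ordinary differential equation with bounded
coefficients, both in $H^{1/2}(\Gamma)$ and in $H^{k+1/2}(\Gamma)$, and $h$
vanishes for $t\le0$. By uniqueness in the larger space,
$h\in C^\infty(\R;H^{k+1/2})$. Hence $y,z\in C^\infty(\R;H^{k+1})$ and
$q\in C^\infty(\R;H^k)$. By induction, $U$ is smooth.

For large $t$ the source vanishes and, by (H4), the system is the autonomous
reference one. The growth rates in both steps are then those of this system.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

We enlarge $\gamma_m$ so that it increases with $m$ and exceeds $\gamma'_{m+3}$.
Then Proposition \ref{apriori} applies to ${\mathcal G}\cF$. In particular, the
solution in Lemma \ref{zero} is unique, and ${\mathcal G}$ is linear. For
$U={\mathcal G}\cF$, define
$${\mathcal T}\cF=\cR(U)+(0,0,0,0,-\Lambda\nabla_\Gamma z).$$
By (H4), ${\mathcal T}$ maps ${\mathfrak F}$ into itself. For each $\alpha$, $U$
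solves \eqref{L} with source $\cF-\alpha{\mathcal T}\cF$.

Fix $m$ and $\gamma\ge\gamma_m$. With constants $C'$ which may depend on higher
norms of $\bc$, but not on $\alpha$, \eqref{src} and Proposition \ref{apriori}
give
$$[{\mathcal T}\cF]_m\le C'\tn{U}_m\le C'[\cF-\alpha{\mathcal T}\cF]_m .$$
The case $\alpha=0$ shows that ${\mathcal G}$ and ${\mathcal T}$ extend
continuously to the completion ${\mathfrak F}_{m,\gamma}$ of ${\mathfrak F}$ for
the norm $[\cdot]_m$. The general case gives
$[\cF]_m\le C'[(I-\alpha{\mathcal T})\cF]_m$ on this completion, uniformly for
$\alpha\in[0,1]$. By the method of continuity, $I-{\mathcal T}$ is invertible on
${\mathfrak F}_{m,\gamma}$.

Thus $U={\mathcal G}(I-{\mathcal T})^{-1}\cF$ solves \eqref{L} with $\alpha=1$,
and it satisfies \eqref{est} by density. Any two of the spaces
${\mathfrak F}_{m,\gamma}$ map continuously into a third one, compatibly with
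${\mathcal G}$ and ${\mathcal T}$. So $U$ does not depend on $(m,\gamma)$, and it
is smooth.

Finally, let $U$ be a smooth solution on $(-\infty,t_1]$ with zero source. We
extend $(y,q,z_t)$ by a Seeley extension in time with bounded support, which
preserves the constraints. The extension solves \eqref{L} with a smooth source,
built from the defects in \eqref{s1}--\eqref{s4}. This source vanishes for
$t\le t_1$ and has bounded derivatives. Proposition \ref{apriori} gives
$\tn{U}_1\le C'e^{-\gamma t_1}$ for all large $\gamma$. Letting
$\gamma\to\infty$, we find $U=0$ for $t<t_1$. \qed

\section{Proof of Theorem \ref{main}: existence and continuous dependence}\label{s:proof}

Near $(\cU^0,0)$, consider the smooth tame map
$${\mathcal N}:{\mathcal X}\times{\mathcal X}_0\to{\mathcal X}\times{\mathcal Y}_0,\qquad
{\mathcal N}(\cU,V)=\bigl(\cU,\ \Phi(\cU+V)-\Phi(\cU)\bigr).$$
Its derivative is triangular, with diagonal entries $I$ and $D\Phi(\cU+V)$. By
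Proposition \ref{inverse}, the derivative is bijective, and its inverse satisfies
tame estimates. The inverse is also continuous, by \eqref{tame} and the identity
$L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. By the Nash-Moser theorem,
${\mathcal N}$ has a continuous inverse on a neighborhood of $(\cU^0,0)$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since
$\Phi(\cU^0)$ is flat, $\chi(t/T)\Phi(\cU^0)$ tends to $0$ in ${\mathcal Y}_0$ as
$T\to0$. So for small $T$ there is $V\in{\mathcal X}_0$, with
$\cU^0+V\in{\mathcal O}$, such that
$$\Phi(\cU^0+V)=\bigl(1-\chi(t/T)\bigr)\Phi(\cU^0).$$
Then $\cU^0+V$ takes the prescribed initial values and solves \eqref{sys} on
$[0,T]$.

Now let a sequence of compatible data converge to $(u_0,v_0)$. By Lemma
\ref{jets}, the Taylor coefficients converge. The map which sends an element of
${\mathcal X}$ to its Taylor series at $t=0$ is a continuous linear surjection
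onto the Fr\'echet space of formal series satisfying \eqref{bcons}, by Borel's
lemma. It is therefore open. So the associated functions $\cU^0_i$ can be chosen
to converge to $\cU^0$ in ${\mathcal X}$. For large $i$, the points
$\bigl(\cU^0_i,-\chi(t/T)\Phi(\cU_i^0)\bigr)$ lie in the domain of
${\mathcal N}^{-1}$. The continuity of ${\mathcal N}^{-1}$ then gives solutions on
$[0,T]$ which converge to $\cU^0+V$.

\section{Uniqueness}\label{s:uniq}

Let $\cU\in{\mathcal O}$ be the solution just constructed, and consider another
smooth solution on $[0,T']$ with the same data. Let $t_0$ be the largest time up
to which the two agree, and suppose that $t_0<T'$. For $t_1>t_0$ close to $t_0$,
the second solution can be written on $[0,t_1]$ in the variables of Section
\ref{s:form}, as $\cU+V$. The difference $V$ vanishes to infinite order at
$t_0$. This follows from Lemma \ref{jets} if $t_0=0$, and from smoothness
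otherwise. We extend $V$ by zero to negative times, and write $|\cdot|_{k,t_1}$
for the $C^k$ norm on $(-\infty,t_1]$.

By Taylor's formula,
$$D\Phi(\cU)V=F:=-\int_0^1(1-s)\,D^2\Phi(\cU+sV)(V,V)\,ds .$$
Since $\Phi$ involves at most three derivatives,
$|F|_{d,t_1}\le C|V|_{d+3,t_1}^2$. We extend $F$ beyond $t_1$ by a Seeley
extension, whose norm does not depend on $t_1$, and solve the linearized equation
on $[0,T_0]$. By the last assertion of Proposition \ref{inverse}, the solution
equals $V$ on $[0,t_1]$. Hence \eqref{tame} and interpolation give
$$|V|_{0,t_1}\le C|V|_{d+3,t_1}^2\le C|V|_{0,t_1}|V|_{2d+6,t_1},$$
with $C$ independent of $t_1$. The last factor tends to $0$ as
$t_1\downarrow t_0$. So $V=0$ on $[0,t_1]$ for some $t_1>t_0$, which contradicts
the choice of $t_0$. This completes the proof of Theorem \ref{main}. \qed

\section{Concluding remarks}

The two components of the elastic displacement on the interface are controlled
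by different mechanisms. The normal component is carried by the fluid, and gains
regularity from the viscosity. This is why the pressure load needs neither a sign
nor a smallness condition, and why coercivity is required only on tangent
fields. The tangential component gains nothing from the viscosity. When
$\beta>0$, it is controlled by the friction at high time frequencies and by
ellipticity at low time frequencies. When $\beta=0$, the term which would require
this control is absent.

Three questions are left open. We have worked with smooth data, and have not
looked for the lowest Sobolev regularity. We do not claim that the bounds on the
slip in Theorem \ref{main} are optimal. Finally, the theorem is local in time,
and does not decide whether an elastic body with slip can reach the wall of the
container.

\end{document}
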